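\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ce}{\coloneqq}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\PR}{\mathrm{PR}}

\title[Boxes with Unbounded Local Orthogonality Rank]{Boxes with Unbounded Rank\\ for the Local Orthogonality Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local orthogonality principle bounds the set of quantum correlations by a hierarchy $\LO^1 \supseteq \LO^2 \supseteq \cdots$, whose $k$-th level tests $k$ independent copies of a box. We show that this hierarchy never stabilizes, already for two parties with binary inputs and outputs. For every $k$ we give an explicit box that passes level $k$ and fails a later level. In fact, every level contains boxes from which a Popescu--Rohrlich box can be distilled with arbitrarily small error. With more parties, all the levels are distinct. In contrast, we show that two copies suffice to exclude every nonlocal extremal two-party box in which one party has binary outputs. This proves a conjecture of Zambrini Cruzeiro et al.\ in that case.
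\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A standard way to study the correlations allowed by quantum mechanics is to enclose them in larger sets that have a simple operational description. Suppose that each of $n$ parties receives an input $x_i$ and returns an output $a_i$, both from finite sets. A \emph{box} is a family of probability distributions $p(a|x)$ that is \emph{no-signalling}: the distribution of the outputs of any set of parties depends only on their own inputs. The boxes form a polytope. In the smallest interesting case, the \emph{CHSH scenario}, there are two parties, Alice and Bob, and all inputs and outputs are bits. The best-known box that quantum mechanics cannot produce is that of Popescu and Rohrlich~\cite{PR94},
\[
\PR(ab|xy) \ce \tfrac12\,[a \oplus b = xy],
\]
where $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

This paper concerns the relaxations introduced by Fritz et al.~\cite{FSA13}, which are the Bell-scenario form of the exclusivity principle~\cite{Cab13,AFLS15}. An \emph{event} is a pair $(a|x)$. Two events are \emph{orthogonal} if some party has the same input but different outputs in them. Each family $F$ of pairwise orthogonal events gives a \emph{local orthogonality inequality}
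\begin{equation}\label{eqLO}
\sum_{e \in F} p(e) \leq 1.
\end{equation}
Regard $k$ independent copies of $p$ as a box $p^{\otimes k}$ with $nk$ parties, and let $\LO^k$ be the set of boxes $p$ for which $p^{\otimes k}$ satisfies every such inequality. An orthogonal family for $k$ copies extends to $k+1$ copies by appending all outputs for one fixed input. Hence
\[
\LO^1 \supseteq \LO^2 \supseteq \LO^3 \supseteq \cdots \supseteq \LO^{\infty} \ce \bigcap_{k \geq 1} \LO^k .
\]
For $p \notin \LO^\infty$, define the \emph{$\LO$-rank} $r(p)$ to be the least $k$ with $p \notin \LO^k$. The following facts are from~\cite{FSA13}.

\begin{theorem}\label{thmKnown}
Every quantum box belongs to $\LO^\infty$. Every two-party box belongs to $\LO^1$. The box $\PR$ has $\LO$-rank $2$.
\end{theorem}

Sainz et al.~\cite{SFA14} later showed that $\LO^\infty$ is closed under \emph{wirings}, in which each party processes several boxes locally and adaptively. The set $\LO^\infty$ also contains the almost quantum boxes, so it is larger than the quantum set~\cite{NGHA15}. No description of it is known, even in the CHSH scenario.

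Does the hierarchy stop? Each level is cut out by finitely many explicit polynomial inequalities, so an equality $\LO^k = \LO^\infty$ would reduce the principle to a finite test. The cases that have been classified need very few copies. For example, two copies exclude every nonlocal vertex examined by Zambrini Cruzeiro et al.~\cite{ZGC26}. On the other hand, membership in $\LO^\infty$ is a question about the Shannon capacity of a weighted graph~\cite{AFLS15}, and there are graphs whose capacity is poorly reflected by their first $k$ powers~\cite{AL06}. Those graphs depend on $k$, whereas a Bell scenario fixes the graph. To our knowledge, it has been open whether the hierarchy stabilizes in the CHSH scenario.

We show that it does not. For each positive integer $k$, let $\epsilon_k \ce \frac13 \cdot 4000^{-k}$ and
\[
P_k(ab|xy) \ce \frac{1-\epsilon_k}{2}\,[a=b] + \epsilon_k \left( \frac{199}{400}\,[a \oplus b = xy] + \frac{1}{800} \right).
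\]

\begin{theorem}\label{thmMain}
For every $k \geq 1$ we have $k < r(P_k) \leq 36 \cdot 4000^k$. Thus $\LO^k \neq \LO^\infty$ for every $k$ in the CHSH scenario.
\end{theorem}

The boxes missed by a finite level can be very powerful. Copies of $P_k$ make communication complexity trivial, and the wirings of boxes in $\LO^k$ come arbitrarily close to $\PR$.

\subsection{Proof strategy overview and a roadmap}

The lower bound follows the method that Au and Tun\c{c}el~\cite{AT25} used to find graphs of maximum Lov\'asz--Schrijver SDP rank. Their witness is the average of the integral points of a face, moved by a small amount. Constraints with room to spare at the average survive the move. The remaining ones are rigid enough (they form a one-dimensional null space) that a sign computation settles them, and fixing variables drives an induction on the level.

Our face consists of the boxes in which Alice and Bob always agree. It has two integral points, the two constant strategies, and we move their average towards an arbitrary box of full support. Fixing a variable becomes fixing the strategy of one copy. There is no semidefinite constraint here, so the null space computation needs a replacement. We prove that if an inequality~\eqref{eqLO} holds with equality whenever some copy is constant, then its slack is a sum of probabilities of events. This makes the leading term of every non-zero slack positive at the witness. The upper bound on the rank comes from the distillation protocol of Brunner and Skrzypczyk~\cite{BS09}.

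Section~\ref{sec2} introduces slack functions. Section~\ref{sec3} proves the rigidity statement (Proposition~\ref{propTight}) and the general lower bound (Theorem~\ref{thmWitness}). Section~\ref{sec4} proves Theorem~\ref{thmMain}, derives its consequences, and treats extremal boxes (Theorem~\ref{thmVertex}). Section~\ref{sec5} lists the questions that we leave open.

\section{Slack functions and their properties}\label{sec2}

In Sections~\ref{sec2} and~\ref{sec3} we work in the CHSH scenario. A \emph{strategy} is a vector $\lambda = (A_0,A_1,B_0,B_1) \in \Lambda \ce \set{0,1}^4$ that lists an answer to each input. The \emph{constant} strategies are $\mathbf{0} \ce (0,0,0,0)$ and $\mathbf{1} \ce (1,1,1,1)$. We identify the event $(ab|xy)$ with the function $[A_x = a][B_y=b]$ on $\Lambda$, and say that it \emph{occurs} where this function is $1$. An event of $k$ copies is then a product function $e_1 \otimes \cdots \otimes e_k$ on $\Lambda^k$.

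Every box can be evaluated on such functions by means of a signed measure.

\begin{lemma}\label{lemSigned}
For every box $q$ there is $\mu_q \colon \Lambda \to \mathbb{R}$ with $\sum_\lambda \mu_q(\lambda) = 1$ and $\sum_\lambda |\mu_q(\lambda)| \leq 3$, such that $\sum_\lambda \mu_q(\lambda) e(\lambda) = q(e)$ for every event $e$.
\end{lemma}

\begin{proof}
Let $m_x$, $n_y$ and $c_{xy}$ be the expectations of $(-1)^a$, $(-1)^b$ and $(-1)^{a+b}$ under $q(\cdot|xy)$. The first two are well defined by no-signalling. Put
\[
16\mu_q \ce 1 + \sum_x m_x (-1)^{A_x} + \sum_y n_y (-1)^{B_y} + \sum_{x,y} c_{xy} (-1)^{A_x+B_y}.
\]
The nine characters on the right are orthonormal under the uniform distribution on $\Lambda$. So $\mu_q$ has total mass $1$, and its marginal on $(A_x,B_y)$ is $q(\cdot|xy)$. The nine coefficients lie in $[-1,1]$, and the Cauchy--Schwarz inequality gives the bound $3$.
\end{proof}

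Given an orthogonal family $F$ of events of $k$ copies, its \emph{slack function} is
\[
R \ce 1 - \sum_{e \in F} e \colon \Lambda^k \to \set{0,1}.
\]
The values lie in $\set{0,1}$ because orthogonal events never occur together. For $k=0$, the slack functions are the constants $0$ and $1$. We write $R[q]$ for the integral of $R$ against $\mu_q^{\otimes k}$. By Lemma~\ref{lemSigned},
\begin{equation}\label{eqValue}
R[q] = 1 - \sum_{e \in F} q^{\otimes k}(e) \qquad\text{and}\qquad |R[q]| \leq 3^k .
\end{equation}
Thus $q \in \LO^k$ if and only if $R[q] \geq 0$ for every slack function $R$ of $k$ copies.

\begin{lemma}\label{lemFix}
Fixing one argument of a slack function of $k$ copies gives a slack function of $k-1$ copies.
\end{lemma}

\begin{proof}
Suppose copy $i$ is fixed to $\lambda$. Keep the events of $F$ whose $i$-th factor occurs at $\lambda$, and delete that factor. No two of the deleted factors are orthogonal. Hence the shortened events are still pairwise orthogonal, and when $k=1$ at most one event is kept.
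\end{proof}

Call a slack function \emph{tight} if it vanishes whenever at least one of its arguments is a constant strategy. Tightness is preserved by fixing an argument, and it is vacuous for $k=0$.

To describe tight functions, we call $(01|xy)$ a \emph{disagreement of sign $+$} and $(10|xy)$ a \emph{disagreement of sign $-$}.

\begin{lemma}\label{lemOne}
A tight slack function of one copy is a sum of disagreements, with at most one of each sign.
\end{lemma}

\begin{proof}
Any two events of $F$ share Alice's input or Bob's input. Inputs are bits, so all events of $F$ share the input of one party. By symmetry, assume that they all have Alice's input $x$.

By tightness, some event of $F$ occurs at $\mathbf{0}$ and some event occurs at $\mathbf{1}$. These have the form $(00|xy_0)$ and $(11|xy_1)$. Any further event of $F$ in which Alice outputs $0$ is orthogonal to $(00|xy_0)$ through Bob, so it equals $(01|xy_0)$. Likewise, any further event in which Alice outputs $1$ equals $(10|xy_1)$. These four events sum to the constant function $1$. So $R$ is the sum of those of $(01|xy_0)$ and $(10|xy_1)$ that are not in $F$.
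\end{proof}

\begin{example}\label{egCHSH}
The family $\set{(00|00),(11|01)}$ has the tight slack function $(01|00)+(10|01)$. By contrast, consider the slack of the CHSH inequality,
\[
\tfrac12 \big( [A_0 \neq B_0] + [A_0 \neq B_1] + [A_1 \neq B_0] - [A_1 \neq B_1] \big).
\]
It also takes values in $\set{0,1}$ and vanishes at both constant strategies, but its value on $\PR$ is $-\frac12$. Lemma~\ref{lemOne} rules out this function for one copy. Our task is to show that nothing like it appears with more copies.
\end{example}

For a sign $s$, let $\Lambda^s$ be the set of strategies at which no disagreement of the opposite sign occurs. Let $d^+ \ce (0,0,1,1)$ and $d^- \ce (1,1,0,0)$. Then $d^s \in \Lambda^s$, and all four disagreements of sign $s$ occur at $d^s$.

For $s \in \set{+,-}^k$, put $\Lambda^s \ce \prod_i \Lambda^{s_i}$ and $d^s \ce (d^{s_1},\ldots,d^{s_k})$. An \emph{$s$-product} is an event $e_1 \otimes \cdots \otimes e_k$ in which $e_i$ is a disagreement of sign $s_i$. Every $s$-product equals $1$ at $d^s$, and vanishes on $\Lambda^{s'}$ for all $s' \neq s$.

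\begin{lemma}\label{lemCompare}
\begin{itemize}
\item[(i)] If $g$ and $g'$ are $s$-products and $g \leq g'$ on $\Lambda^s$, then $g = g'$.
\item[(ii)] If $f$ and $f'$ are tight slack functions of one copy and $f \leq f'$, then each summand of $f$ in Lemma~\ref{lemOne} is a summand of $f'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix every argument $j \neq i$ to $d^{s_j}$. This reduces the claim to one copy, and by symmetry we may take the sign to be $+$. Let $g = (01|xy)$ and $g' = (01|x'y')$. The strategy whose only $1$ is $B_y$ lies in $\Lambda^+$, and $g$ occurs there. Hence so does $g'$, which gives $y'=y$. The strategy whose only $0$ is $A_x$ gives $x'=x$ in the same way.

(ii) Let $e$ be a summand of $f$ of sign $s$. On $\Lambda^s$, the function $f'$ equals its summand of sign $s$, or is zero if there is none. Since $e(d^s)=1$, there is such a summand, and it equals $e$ by (i).
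\end{proof}

\section{Structural results for $\LO$-relaxations}\label{sec3}

We first extend Lemma~\ref{lemOne} to any number of copies. This is the step that replaces the null space argument of~\cite{AT25}.

\begin{proposition}\label{propTight}
Let $R$ be a tight slack function of $k \geq 1$ copies. Then $R$ is a sum of $s$-products, with at most one for each $s \in \set{+,-}^k$.
\end{proposition}

\begin{proof}
We use induction on $k$. The case $k=1$ is Lemma~\ref{lemOne}, so let $k \geq 2$. For each $\lambda \in \Lambda$, the function $R(\lambda,\cdot)$ is a tight slack function of $k-1$ copies by Lemma~\ref{lemFix}. Therefore
\begin{equation}\label{eqSlices}
R(\lambda,z) = \sum_{s \in \set{+,-}^{k-1}} f_s(\lambda)\, g_{s,\lambda}(z),
\end{equation}
where $f_s(\lambda) \in \set{0,1}$ and $g_{s,\lambda}$ is an $s$-product, chosen arbitrarily if $f_s(\lambda)=0$. It remains to control the dependence on $\lambda$.

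Fix $s$. On $\Lambda^s$ only one term of~\eqref{eqSlices} survives:
\begin{equation}\label{eqOneTerm}
R(\lambda,z) = f_s(\lambda)\, g_{s,\lambda}(z) \qquad \text{for all } \lambda \in \Lambda,\ z \in \Lambda^s .
\end{equation}
Taking $z = d^s$ gives $f_s = R(\cdot,d^s)$. So $f_s$ is a tight slack function of one copy. Let $E_s$ be its set of summands in Lemma~\ref{lemOne}. They have distinct signs, and they have disjoint supports because $f_s \leq 1$.

Now let $z \in \Lambda^s$ be arbitrary. The function $R(\cdot,z)$ is a tight slack function of one copy, and $R(\cdot,z) \leq f_s$ by~\eqref{eqOneTerm}. By Lemma~\ref{lemCompare}(ii), it is the sum of a subset of $E_s$. In particular, it is constant on the support of each $e \in E_s$.

Suppose that $e \in E_s$ occurs at both $\lambda$ and $\lambda'$. Then $f_s(\lambda) = f_s(\lambda') = 1$, and $R(\lambda,z) = R(\lambda',z)$ for all $z \in \Lambda^s$. By~\eqref{eqOneTerm}, the products $g_{s,\lambda}$ and $g_{s,\lambda'}$ agree on $\Lambda^s$. By Lemma~\ref{lemCompare}(i), they are the same event, which we denote by $g_{s,e}$. Substituting into~\eqref{eqSlices} gives
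\[
R = \sum_{s} \sum_{e \in E_s} e \otimes g_{s,e}
\]
on all of $\Lambda^k$. The terms are products of disagreements with distinct sign vectors, as required.
\end{proof}

We now define the witness. Let $u(ab|xy) \ce \frac12[a=b]$ be the average of the two constant strategies. For a box $q$ and $\epsilon \in (0,1)$, let
\[
v(q,\epsilon) \ce (1-\epsilon)\,u + \epsilon\, q .
\]

\begin{theorem}\label{thmWitness}
Let $q$ be a box in which every disagreement has probability at least $\delta > 0$, and let $k \geq 1$. Then $v(q,\epsilon) \in \LO^k$ whenever $0 < \epsilon \leq \frac13 (\delta/5)^k$.
\end{theorem}

\begin{proof}
Let $R$ be a slack function of $k$ copies. We may assume that $R$ is not the zero function. For a word $w \in \set{\mathbf{0},\mathbf{1},*}^k$, let $|w|$ be its number of stars. Let $R_w$ be the slack function of $|w|$ copies obtained by fixing each unstarred copy $i$ to $w_i$.

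Put $\rho \ce 2\epsilon/(1-\epsilon)$, so that $\rho \leq 3\epsilon \leq (\delta/5)^k \leq 1$. The box $v(q,\epsilon)$ is a mixture of $\mathbf{0}$, $\mathbf{1}$ and $q$ with weights in the ratio $1:1:\rho$. Expanding each copy in~\eqref{eqValue} gives
\begin{equation}\label{eqExpand}
R[v(q,\epsilon)] = \left( \frac{1-\epsilon}{2} \right)^{k} \sum_{w} \rho^{|w|}\, R_w[q].
\end{equation}

Let $j$ be the least value of $|w|$ for which $R_w$ is not the zero function. The terms with $|w|<j$ vanish. If $|w|=j$, then fixing any further copy to a constant gives the zero function, so $R_w$ is tight. By Proposition~\ref{propTight}, we have $R_w[q] \geq 0$ for all these words, and $R_w[q] \geq \delta^j$ for at least one of them. (For $j=0$ this is immediate.)

For the remaining words we use $|R_w[q]| \leq 3^{|w|}$ and $\sum_w 3^{|w|} = 5^k$. The sum in~\eqref{eqExpand} is therefore at least
\[
\rho^j \delta^j - \rho^{j+1} 5^k \geq \rho^j \left( \delta^k - \rho\, 5^k \right) \geq 0 . \qedhere
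\]
\end{proof}

\section{Boxes of high rank and implications}\label{sec4}

Theorem~\ref{thmWitness} allows $q$ to be arbitrarily close to $\PR$. For $\theta \in (0,1)$, let
\[
q_\theta(ab|xy) \ce (1-\theta)\,\PR(ab|xy) + \theta/4 .
\]
Then $P_k = v(q_{1/200},\epsilon_k)$. We show that enough copies of $v(q_\theta,\epsilon)$ recover a good approximation of $\PR$.

The following wiring is a sequential form of the protocol in~\cite{BS09}. Alice and Bob share $n \geq 1$ copies of a box $p$ and receive inputs $x$ and $y$. They keep bits $s$ and $t$, both initially $1$. In round $i$, Alice enters $xs$ into copy $i$ and adds her output to $s$ modulo $2$. Bob enters $yt$ into copy $i$ and adds his output to $t$ modulo $2$. After $n$ rounds they output $s$ and $t$. Denote the resulting box by $W_n(p)$.

\begin{lemma}\label{lemDistill}
Let $p = v(q_\theta,\epsilon)$ and $\eta \ce e^{-n\epsilon/2} + n\epsilon\theta$. Then $W_n(p)(ab|xy) \geq (1-\eta)/2$ whenever $a \oplus b = xy$.
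\end{lemma}

\begin{proof}
In each copy of $p$, Alice's output is uniform and independent of the parity of the two outputs. Hence, after each round, $s$ is uniform and independent of all values of $s \oplus t$ so far. It therefore suffices to show that the final value of $s \oplus t$ differs from $xy$ with probability at most $\eta$.

First take $\theta=0$. A round then changes $s \oplus t$ with probability $\epsilon$ if $xyst=1$, and leaves it unchanged otherwise. If $xy=0$, then $s=t$ throughout. Suppose $xy=1$. Once $s \neq t$, we have $st=0$, so the bits differ in all later rounds. Given that they have agreed so far, their common value is $1$ with probability at least $\frac12$. So they still agree at the end with probability at most $(1-\epsilon/2)^n \leq e^{-n\epsilon/2}$.

For general $\theta$, each copy is within total variation distance $\epsilon\theta$ of the case $\theta=0$, on every input. This adds at most $n\epsilon\theta$ to the error.
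\end{proof}

The next lemma is the wiring argument of~\cite{SFA14}, with the number of copies recorded.

\begin{lemma}\label{lemLift}
If $W_n(p) \notin \LO^2$, then $p \notin \LO^{2n}$.
\end{lemma}

\begin{proof}
The box $W_n(p)^{\otimes 2}$ has four players. A \emph{transcript} lists all inputs and outputs of the $2n$ underlying copies, so it is an event of $p^{\otimes 2n}$. The probability of an event of $W_n(p)^{\otimes 2}$ is the sum of the probabilities of the transcripts that produce it.

Consider two runs in which some player has the same external input but sees different output strings. In the first round where the strings differ, that player entered the same input. So the two transcripts are orthogonal. This applies to distinct transcripts of one event, and to transcripts of two orthogonal events. Replacing each event by its transcripts therefore turns a violated inequality for $W_n(p)^{\otimes 2}$ into one for $p^{\otimes 2n}$.
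\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Theorem~\ref{thmWitness} with $\delta = 1/800$ gives $P_k \in \LO^k$.

For the upper bound, let $n \ce 6/\epsilon_k = 18 \cdot 4000^k$. In Lemma~\ref{lemDistill} we then have $\eta = e^{-3} + 6/200 < 0.08$. Consider the following five events from~\cite{FSA13}, written as $(a_1b_1a_2b_2|x_1y_1x_2y_2)$:
\[
(0000|0000),\ (1110|0011),\ (0011|0110),\ (1101|1011),\ (0111|1101).
\]
They are pairwise orthogonal, and each satisfies $a_i \oplus b_i = x_iy_i$ for $i=1,2$. Their total probability under $W_n(P_k)^{\otimes 2}$ is at least $\frac54 (0.92)^2 > 1$. Hence $r(P_k) \leq 2n$ by Lemma~\ref{lemLift}.
\end{proof}

The proof wires a box in $\LO^k$ into a box outside $\LO^2$. So no level $\LO^k$ with $2 \leq k < \infty$ is closed under wirings, although $\LO^1$ and $\LO^\infty$ are. The failure is as large as it can be.

\begin{corollary}\label{corPR}
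Let $k \geq 1$.
\begin{itemize}
\item[(i)] Every topologically closed set of CHSH boxes that contains $\LO^k$ and is closed under wirings contains $\PR$.
\item[(ii)] Copies of $P_k \in \LO^k$ make communication complexity trivial.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Given $\theta$, choose $\epsilon$ with $v(q_\theta,\epsilon) \in \LO^k$ by Theorem~\ref{thmWitness}. For $n = \lceil 2\ln(1/\theta)/\epsilon \rceil$, Lemma~\ref{lemDistill} gives $\eta \leq 2\theta + 2\theta\ln(1/\theta)$. So the wired boxes tend to $\PR$ as $\theta \to 0$.

(ii) Brassard et al.~\cite{BBL06} showed the following. If a box achieves $a \oplus b = xy$ with probability greater than $(3+\sqrt6)/6 \approx 0.908$ on every input, then copies of it and shared randomness let two parties compute any Boolean function with bounded error and one bit of communication. The box $W_n(P_k)$ above succeeds with probability at least $0.92$.
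\end{proof}

With more parties, the rank takes every value.

\begin{corollary}\label{corStrict}
For every $k \geq 1$, there is a multipartite box with binary inputs and outputs that lies in $\LO^k \setminus \LO^{k+1}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmMain}, there is a box $p$ of finite rank $m \geq k(k+1)$. Let $\ell \ce \lceil m/(k+1) \rceil$. Then
\[
\ell k < \frac{mk}{k+1} + k \leq m \leq \ell(k+1).
\]
The $2\ell$-party box $p^{\otimes \ell}$ lies in $\LO^j$ exactly when $p \in \LO^{\ell j}$. So its rank is $k+1$.
\end{proof}

\subsection{$\LO$-rank of extremal boxes}

Our boxes of high rank lie in the interior of the no-signalling polytope. Its vertices behave differently. Zambrini Cruzeiro et al.~\cite{ZGC26} conjectured that every nonlocal (equivalently, non-deterministic) vertex of a two-party no-signalling polytope has rank $2$, and verified this by computer for the classes they tested. When both parties have binary outputs, it follows from the classification of the vertices in~\cite{BP05,JM05}. We remove the restriction on one of the two parties.

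\begin{theorem}\label{thmVertex}
Consider a two-party scenario with any numbers of inputs, in which Alice has binary outputs and Bob has any numbers of outputs. Every non-deterministic vertex $p$ of the no-signalling polytope has $r(p)=2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmKnown}, it suffices to show that $p \notin \LO^2$. Discard the outputs of Bob that have probability zero. Since $p$ is a vertex, every real array that satisfies the no-signalling equations and vanishes wherever $p$ does is a multiple of $p$.

\emph{Step 1: marginals.} Call an output $b$ of $y$ \emph{undecided about $x$} if $p(0b|xy)$ and $p(1b|xy)$ are both positive. For each pair $(x,y)$ there is at most one such output, since two would support a non-zero array with zero marginals. Say that $y$ \emph{decides} $x$ if there is none, and in that case let $T_{xy} \ce \set{b : p(1b|xy)>0}$.

Suppose we are given real vectors $h_y$ on Bob's outputs, all with the same sum $c$, and real numbers $h_x$, such that
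\begin{equation}\label{eqMarg}
h_x = \sum_{b \in T_{xy}} h_y(b) \qquad \text{whenever $y$ decides $x$.}
\end{equation}
Then some array supported within the support of $p$ has marginals $h_y$ for Bob and $(c-h_x,h_x)$ for Alice. Indeed, put each $h_y(b)$ in the only available cell, and split the undecided output, if any, so as to match $h_x$. Hence $h_y = c\,p(\cdot|y)$ and $h_x = c\,p(1|x)$.

If all of Alice's marginals were deterministic, point masses $h_y$ would satisfy~\eqref{eqMarg}, and $p$ would be deterministic. So we can fix $x$ with $0<p(1|x)<1$. Some input $y_0$ decides $x$, as otherwise $h_x$ could be changed on its own.

\emph{Step 2: two inconsistencies.} For an input $x'$ of Alice, define a distribution on $\set{0,1}^2$ by
\[
\pi_y(ij) \ce \sum_b \frac{p(ib|xy)\,p(jb|x'y)}{p(b|y)} .
\]
Its two marginals do not depend on $y$. Take $h_y(b) \ce p(1b|xy)$. If $y$ decides $x'$, then $\sum_{b \in T_{x'y}} h_y(b) = \pi_y(11)$. The vector $h_{y_0}$ is non-zero and has a zero entry, so it is not a multiple of $p(\cdot|y_0)$. Hence no choice of the numbers $h_{x'}$ satisfies~\eqref{eqMarg}.

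It follows that there are $x'$ and inputs $y_1,y_2$, both deciding $x'$, with $\pi_{y_1} \neq \pi_{y_2}$. Here $x' \neq x$, since otherwise $\pi_{y_1}(11) = p(1|x) = \pi_{y_2}(11)$. Write $\pi_i$ for $\pi_{y_i}$. After exchanging $y_1$ and $y_2$ if necessary, we also have $\pi_0 \neq \pi_1$.

Let $X$ and $Y$ denote Alice's outputs on $x$ and $x'$. Relabel their values so that the output of $y_0$ undecided about $x'$ implies $X=1$, and the output of $y_1$ undecided about $x$ implies $Y=1$, whenever these outputs exist. Distinct distributions on $\set{0,1}^2$ with equal marginals differ in every entry. Therefore
\[
C \ce \pi_0(00) - \pi_1(00) \neq 0 \qquad\text{and}\qquad D \ce \pi_2(00) - \pi_1(00) \neq 0 .
\]

\emph{Step 3: the inequality.} Partition Bob's outputs according to what they imply:
\[
\begin{array}{llll}
y_0: & \alpha\ (X=0,\,Y=0), & \beta\ (X=0,\,Y=1), & \gamma\ (X=1);\\
y_1: & \alpha'\ (X=0,\,Y=0), & \beta'\ (X=1,\,Y=0), & \gamma'\ (Y=1);\\
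y_2: & \sigma\ (Y=0), & \tau\ (Y=1). &
\end{array}
\]
Each row below is a set of events of $p^{\otimes 2}$ with common inputs.
\[
\begin{array}{c|cc|cc|c}
 & \text{Alice 1} & \text{Bob 1} & \text{Alice 2} & \text{Bob 2} & \text{probability}\\ \hline
1 & X=0 & \alpha & X=0 & \sigma & \pi_0(00)\,\pi_2(00)\\
2 & X=0 & \alpha' \cup \gamma' & Y=1 & \tau & p(0|x)\,p(1|x')\\
3 & Y=0 & \alpha' & X=1 & \sigma & \pi_1(00)\,\pi_2(10)\\
4 & X=1 & \beta' \cup \gamma' & Y=1 & \gamma' & p(1|x)\,p(1|x')\\
5 & Y=0 & \beta' & X=1 & \beta' & \pi_1(10)\,\pi_1(10)\\
6 & X=1 & \gamma & X=0 & \alpha' & p(1|x)\,\pi_1(00)\\
7 & Y=1 & \beta & Y=0 & \alpha' & \pi_0(01)\,\pi_1(00)\\
8 & Y=1 & \beta \cup \gamma & Y=0 & \beta' & p(1|x')\,\pi_1(10)
\end{array}
\]
Distinct events in one row are orthogonal. The $28$ pairs of rows are orthogonal through the following parties:
\[
\begin{array}{ll@{\qquad}ll}
\text{Alice 1:} & 14,16,24,26,37,38,57,58; & \text{Bob 1:} & 17,18,25,34,35,67;\\
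\text{Alice 2:} & 13,15,27,28,36,47,48,56; & \text{Bob 2:} & 12,23,45,46,68,78.
\end{array}
\]
Rows $1,6,7$ have total probability $\pi_1(00) + \pi_0(00)D$. Since $\pi_2(10) = \pi_1(10)-D$, rows $3,5,8$ have total $\pi_1(10) - \pi_1(00)D$. Rows $2,4$ have total $p(1|x')$. The whole family therefore has probability $1 + CD$.

Now exchange the two values of $X$, and the sets $\alpha'$ and $\beta'$, in the second copy only. This preserves orthogonality and replaces $D$ by $-D$, so it gives a family of probability $1-CD$. One of the two families violates~\eqref{eqLO}.
\end{proof}

\section{Future research directions}\label{sec5}

We close with four questions that our results do not answer.

\begin{problem}
For fixed small $\theta$, how fast does $r(v(q_\theta,\epsilon))$ grow as $\epsilon \to 0$?
\end{problem}

Our lower bound has order $\log(1/\epsilon)$ and our upper bound has order $1/\epsilon$. The lower bound treats all higher terms of~\eqref{eqExpand} crudely. A version of Proposition~\ref{propTight} for functions that are tight in most copies might improve it.

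\begin{problem}
Is $\LO^{k+1} \neq \LO^k$ for every $k$ in the CHSH scenario?
\end{problem}

Theorem~\ref{thmMain} shows that infinitely many steps are strict there. Corollary~\ref{corStrict} makes every step strict, but it uses more parties.

\begin{problem}
Does some finite level imply Tsirelson's bound for a single box?
\end{problem}

Corollary~\ref{corPR} shows that no finite level enforces the bound on the wirings of its members. However, the CHSH value of $P_k$ itself is close to the classical bound $2$. A perturbation argument at the optimal quantum box would need a description of the inequalities that are tight there.

\begin{problem}
Does Theorem~\ref{thmVertex} hold when both parties have more than two outputs?
\end{problem}

This is the remaining case of the conjecture in~\cite{ZGC26}. Our proof uses that at most one of Bob's outputs is undecided about each input of Alice, which can fail for larger alphabets.

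\end{document}
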